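\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\phibar}{\overline\phi}

\newtheorem*{theoremnn}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The monoid generated by a Lucas sequence]
{An elementary approach to the monoid generated by a Lucas sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The terms of a Lucas sequence that have a primitive divisor generate a free
commutative monoid of positive integers. Heuberger and Wagner obtained an
asymptotic formula for the number of its elements up to $x$ by means of Mellin
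transforms and the saddle-point method. We give a short proof that needs only
calculus in one real variable: by an identity of Chebyshev type, a smoothed
version of the counting function approximately satisfies a differential
equation of second order, from which the formula can be read off. The relative
error improves from $O((\log x)^{-1/10})$ to $O((\log x)^{-1/4})$. We also
recover both of their limit laws for the number of factors.
\end{abstract}
\maketitle

\section{Introduction}

Fix real algebraic integers $\phi$ and $\phibar$ with $\phi>\abs{\phibar}$ whose
sum and product are non-zero coprime rational integers. The corresponding
\emph{Lucas sequence} consists of the positive integers
\begin{equation*}
  v_n=\frac{\phi^n-\phibar^n}{\phi-\phibar},\qquad n\ge 1.
\end{equation*}
A \emph{primitive divisor} of $v_n$ is a prime that divides $v_n$ and none of the
earlier terms. The only arithmetic fact that we need is the following.

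\begin{theoremnn}[{Carmichael~\cite[Theorem~XXIII]{Carmichael}}]
  Every $v_n$ with $n\notin\{1,2,6,12\}$ has a primitive divisor.
\end{theoremnn}

Following Heuberger and Wagner~\cite{HW}, we write $\calF$ for the set of terms
that have a primitive divisor and $\calF_0$ for the set of those among them with
index at most $12$. Thus $\calF=\calF_0\cup\{v_n\mid n\ge 13\}$. For the
Fibonacci sequence, for instance, $\calF$ omits only $1$, $8$ and $144$. Let
$\calM(\calF)$ be the monoid of all finite products of elements of $\calF$,
including the empty product. Factorisation in $\calM(\calF)$ is unique. Indeed,
given two different factorisations of the same number, cancel their common
factors; a primitive divisor of the remaining factor of largest index then
divides only one side.

Our aim is a simple proof of the counting theorem of \cite{HW}, which is stated
there with the exponent $1/10$ in place of $1/4$. Throughout, constants may
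depend on $\phi$ and $\phibar$.

\begin{theorem}\label{theorem:count}
  There is a constant $k_0>0$ such that, as $x\to\infty$,
  \begin{equation*}
    \abs{\calM(\calF)\cap[1,x]}=k_0(\log x)^{k_1}
    \exp\biggl(\pi\sqrt{\frac{2\log x}{3\log\phi}}\biggr)
    \Bigl(1+O\Bigl(\frac1{(\log x)^{1/4}}\Bigr)\Bigr),
  \end{equation*}
  where
  \begin{equation*}
    k_1=\frac{\abs{\calF_0}-13}{2}+\frac{\log(\phi-\phibar)}{2\log\phi}.
  \end{equation*}
\end{theorem}

\begin{remark}
  The value of $k_0$ plays no role in the proofs. We determine it at the end of
  the paper.
\end{remark}

The two limit laws of \cite{HW} can be obtained from the same argument. For
$n\in\calM(\calF)$, let $\omega_\calF(n)$ be the number of distinct elements of
$\calF$ in the factorisation of $n$, and let $\Omega_\calF(n)$ be the total
number of factors. Let $N$ be drawn uniformly at random from
$\calM(\calF)\cap[1,x]$.

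\begin{theorem}[{\cite[Theorem~2]{HW}}]\label{theorem:omega}
  Set
  \begin{equation*}
    a_1=\frac1\pi\sqrt{\frac6{\log\phi}},\qquad
    a_2=\frac{\pi^2-6}{2\pi^3}\sqrt{\frac6{\log\phi}}.
  \end{equation*}
  Then, for every real $z$,
  \begin{equation*}
    \lim_{x\to\infty}\P\Bigl(\frac{\omega_\calF(N)-a_1\log^{1/2}x}
    {\sqrt{a_2}\log^{1/4}x}\le z\Bigr)
    =\frac1{\sqrt{2\pi}}\int_{-\infty}^z e^{-s^2/2}\,ds.
  \end{equation*}
\end{theorem}

The fluctuations of $\Omega_\calF(N)$ are caused by the smallest generators,
which occur with high multiplicity, and so a different law appears.

\begin{theorem}[{\cite[Theorem~3]{HW}}]\label{theorem:Omega}
  Let $\gamma$ be Euler's constant, and set
  \begin{gather*}
    \beta=\sum_{m\in\calF_0}\frac1{\log m}+\frac1{\log v_{13}}
    +\sum_{k\ge1}\Bigl(\frac1{\log v_{k+13}}-\frac1{k\log\phi}\Bigr),\\
    b_2=\frac{\sqrt{6\log\phi}}\pi,\qquad
    b_1=b_2\Bigl(\frac{2\gamma-\log(\pi^2(\log\phi)/6)}{2\log\phi}+\beta\Bigr).
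  \end{gather*}
  Let $X_m$, $m\in\calF$, be independent exponential random variables with means
  $1/\log m$. Then, as $x\to\infty$,
  \begin{equation*}
    \frac{\Omega_\calF(N)-\frac{a_1}2\log^{1/2}x\log\log x-b_1\log^{1/2}x}
    {b_2\log^{1/2}x}\overset{(d)}{\to}
    \sum_{m\in\calF}\Bigl(X_m-\frac1{\log m}\Bigr).
  \end{equation*}
\end{theorem}

The proofs in \cite{HW} start from the Mellin--Perron formula. They require the
analytic continuation of an auxiliary Dirichlet series, a Mellin analysis of the
generating function near a saddle point, and separate estimates on the rest of
the line of integration. On taking logarithms, the problem becomes one about
partitions into the real parts $\log m$, so the main term in
Theorem~\ref{theorem:count} can also be deduced from a theorem of
Ingham~\cite[Theorem~2]{Ingham}. That route rests on a complex Tauberian theorem
and gives no error term. It was followed for other sparse monoids by Vernaeve,
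Vindas and Weiermann~\cite{VVW} and by Golafshan~\cite{Golafshan}.

Our proof of Theorem~\ref{theorem:count} involves no generating function. Its
closest relative is the argument of Erd\H{o}s~\cite{Erdos}, who derived the
asymptotic formula for the partition function from the recurrence
$np(n)=\sum_k\sigma(k)p(n-k)$, up to a constant factor that was later evaluated
by Newman~\cite{Newman}. See Cohen Antonir and Shapira~\cite{CAS} for recent
applications of this idea, and Canfield~\cite{Canfield} and Kane~\cite{Kane} for
other elementary approaches to partitions. We start from the analogue of
Erd\H{o}s's recurrence, which is Chebyshev's identity for $\calM(\calF)$. The
step that we add is to integrate it once. Its kernel then becomes a cubic
polynomial up to a small error, and the recurrence turns into a differential
equation. We solve this equation by the Riccati substitution, a standard device
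in the theory of the Liouville--Green approximation
(see \cite[Chapter~6]{Olver} for that theory).

As in \cite{HW}, the limit laws are deduced with the help of Curtiss's continuity
theorem~\cite{Curtiss}: if the moment generating functions of a sequence of
random variables converge to a finite limit on an open interval containing $0$,
then the sequence converges weakly to the unique law whose moment generating
function agrees with this limit near $0$.

\section{Proof of Theorems~\ref{theorem:count} and \ref{theorem:omega}}

We count each $n\in\calM(\calF)$ with the weight $u^{\omega_\calF(n)}$, where
$1/2\le u\le 3/2$. All estimates in this section are uniform in $u$. Put
\begin{gather*}
  L=\log\phi,\qquad D=\log(\phi-\phibar),\qquad
  B=\abs{\calF_0}-\frac{25}2+\frac DL=2k_1+\frac12,\\
  c_k=1-(1-u)^k\in\Bigl[\frac12,\frac32\Bigr],\qquad
  A=A(u)=\frac1L\sum_{k\ge1}\frac{c_k}{k^2}.
\end{gather*}
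Theorem~\ref{theorem:count} needs only the case $u=1$, in which $c_k=1$ and
$A=\pi^2/(6L)$. The letter $m$ always denotes an element of $\calF$, and from now
on $n$ and $d$ denote elements of $\calM(\calF)$.

For $s\ge0$, define $R$, $R_1$ and $R_2$ by
\begin{equation}\label{eq:generators}
  \abs{\calF\cap[1,e^s]}=\frac sL+B+R(s),\qquad
  R_1(s)=\int_0^sR,\qquad R_2(s)=\int_0^sR_1.
\end{equation}
Then $R$ and $R_1$ are bounded. To see this, note that
\begin{equation*}
  \log v_j=jL-D+\log\bigl(1-(\phibar/\phi)^j\bigr).
\end{equation*}
Without the last term, the count in \eqref{eq:generators} would be
$\abs{\calF_0}+\lfloor(s+D)/L\rfloor-12$ for large $s$, and $R(s)$ would be the
sawtooth function $\frac12-\{(s+D)/L\}$, which has mean zero. The last term is
absolutely summable over $j$, so it changes $R$ only by a bounded integrable
function.

We begin by estimating the analogue of Chebyshev's function and its integral,
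\begin{equation*}
  \psi(t)=\sum_{k\ge1}c_k\sum_{\log m\le t/k}\log m,\qquad
  \Psi(t)=\int_0^t\psi.
\end{equation*}

\begin{lemma}\label{lemma:psi}
  For all $t\ge0$, we have
  \begin{equation*}
    \psi(t)=\frac{At^2}2+O(t^{3/2}),\qquad
    \Psi(t)=\frac{At^3}6+\frac{Bt^2}2+O(t^{3/2}).
  \end{equation*}
\end{lemma}
\begin{proof}
  Partial summation in \eqref{eq:generators} gives
  \begin{equation*}
    \sum_{\log m\le s}\log m=\frac{s^2}{2L}+\eta(s),\qquad
    \eta(s)=sR(s)-R_1(s)=O(s).
  \end{equation*}
  The sum is empty for $s<\log2$, so we also have $\eta(s)=O(s^{3/2})$ for all
  $s\ge0$. The first formula follows, since
  $\psi(t)=At^2/2+\sum_kc_k\eta(t/k)$.

  For $t\le1$, the second formula is a consequence of the first, so let $t>1$.
  Put
  \begin{equation*}
    E(s)=\int_0^s\eta=sR_1(s)-2R_2(s),\qquad G(\xi)=\xi E(t/\xi).
  \end{equation*}
  Termwise integration yields $\Psi(t)=At^3/6+\sum_kc_kG(k)$. The function $G$ is
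  continuous and piecewise smooth on $(0,\infty)$. As $E(s)=O(\min(s,s^2))$, it
  satisfies
  \begin{equation*}
    G(\xi)=O(t),\qquad
    G'(\xi)=E(t/\xi)-(t/\xi)\,\eta(t/\xi)=O(t^2/\xi^2).
  \end{equation*}
  Since $\abs{c_k-1}\le2^{-k}$, replacing every $c_k$ by $1$ costs $O(t)$. Next,
  replacing $G(k)$ by $\int_{k-1}^kG$ costs $O(t)$ for each $k\le\sqrt t$ and
  $O(t^2/k^2)$ for each $k>\sqrt t$, which is $O(t^{3/2})$ in total. Finally,
  \begin{equation*}
    \int_0^\infty G(\xi)\,d\xi=t^2\int_0^\infty\frac{E(s)}{s^3}\,ds
    =t^2\Bigl[\frac{R_2(s)}{s^2}\Bigr]_0^\infty=\frac{Bt^2}2,
  \end{equation*}
  because $R_2(s)=O(s)$, and $R(s)\to-B$ as $s\to0^+$.
\end{proof}

Now consider the weighted counting function and its iterated integrals,
\begin{equation*}
  S_j(T)=\frac1{j!}\sum_{n\le e^T}u^{\omega_\calF(n)}(T-\log n)^j,
  \qquad j=0,1,2,3,
\end{equation*}
and let $y=S_3$. This function is twice continuously differentiable, with
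$y'=S_2$ and $y''=S_1$, and all the $S_j$ are positive for $T>0$. The next lemma
provides the differential equation for $y$, and a way to return from $y$ to
$S_0$.

\begin{lemma}\label{lemma:ode}
  As $T\to\infty$, we have
  \begin{align}
    Ty''&=Ay+(B+2)y'+O\bigl(T^{-3/4}(y+y')\bigr),\label{eq:ode}\\
    TS_0&=Ay'+O\bigl(T^{-3/4}(y+y')\bigr).\label{eq:return}
  \end{align}
\end{lemma}
\begin{proof}
  Unique factorisation gives Chebyshev's identity
  \begin{equation}\label{eq:chebyshev}
    u^{\omega_\calF(n)}\log n
    =\sum_{\substack{m^kd=n\\k\ge1}}u^{\omega_\calF(d)}c_k\log m.
  \end{equation}
  Indeed, if $m$ occurs $\nu\ge1$ times in $n$, then its terms on the right add
  up to $u^{\omega_\calF(n)}(c_1+\dots+c_{\nu-1}+c_\nu/u)\log m$. The bracket
  equals $\nu$, since $c_\nu/u=\sum_{k=0}^{\nu-1}(1-u)^k$.

  We sum \eqref{eq:chebyshev} over $n\le e^T$, first as it stands and then after
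  multiplication by $T-\log n$. Writing $\log n=T-(T-\log n)$ on the left, we find
  \begin{align*}
    TS_0-S_1&=\sum_{d\le e^T}u^{\omega_\calF(d)}\psi(T-\log d),\\
    TS_1-2S_2&=\sum_{d\le e^T}u^{\omega_\calF(d)}\Psi(T-\log d).
  \end{align*}
  Insert Lemma~\ref{lemma:psi}, and bound its error terms by
  $t^{3/2}\le T^{1/4}t+T^{-3/4}t^3$ (consider $t\le\sqrt T$ and $t>\sqrt T$
  separately). The result is
  \begin{align*}
    TS_0-y''&=Ay'+O(T^{1/4}y''+T^{-3/4}y),\\
    Ty''-2y'&=Ay+By'+O(T^{1/4}y''+T^{-3/4}y).
  \end{align*}
  In the second line, collect the terms with $y''$ and divide by
  $1+O(T^{-3/4})$ to obtain \eqref{eq:ode}. In particular, $y''=O((y+y')/T)$, and
  the first line now gives \eqref{eq:return}.
\end{proof}

It remains to solve \eqref{eq:ode}. The positivity of $y$ and $y'$ takes the
place of initial conditions.

\begin{lemma}\label{lemma:weighted}
  There is a positive continuous function $C$ on $[1/2,3/2]$ such that, as
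  $T\to\infty$,
  \begin{equation*}
    S_0(T)=C(u)\,T^{k_1}e^{2\sqrt{A(u)T}}\bigl(1+O(T^{-1/4})\bigr).
  \end{equation*}
\end{lemma}
\begin{proof}
  By \eqref{eq:ode}, the positive function $w=y'/y$ satisfies
  \begin{equation*}
    w'+w^2=\frac AT+\frac{B+2}T\,w+O\bigl(T^{-7/4}(1+w)\bigr).
  \end{equation*}
  Let $\kappa=k_1+3/2$, so that $2\kappa-1/2=B+2$, and let
  $w_0=\sqrt{A/T}+\kappa/T$. Then
  \begin{equation*}
    w_0'+w_0^2=\frac AT+\Bigl(2\kappa-\frac12\Bigr)\frac{\sqrt A}{T^{3/2}}
    +O(T^{-2})=\frac AT+\frac{B+2}T\,w_0+O(T^{-2}).
  \end{equation*}
  We write $w=w_0+T^{-5/4}f$ and subtract the two equations, which gives
  \begin{equation*}
    f'=-\bigl(w+w_0+O(1/T)\bigr)f+O(T^{-1/2}).
  \end{equation*}
  Since $w>0$, the bracket exceeds $\frac12\sqrt{A/T}$ for large $T$. Hence there
  are constants $T_0$ and $K$, independent of $u$, such that $ff'<0$ whenever
  $T\ge T_0$ and $\abs{f(T)}>K$. It follows that
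  $\abs{f(T)}\le\max(K,\abs{f(T_0)})$ for all $T\ge T_0$. This bound is uniform,
  as $f(T_0)$ is continuous in $u$. We have shown that
  \begin{equation*}
    \frac{y'}y=\sqrt{\frac AT}+\frac\kappa T+O(T^{-5/4}).
  \end{equation*}
  The error term is integrable at infinity, so there is a number $\ell(u)$ with
  \begin{equation*}
    \log y-2\sqrt{AT}-\kappa\log T=\ell(u)+O(T^{-1/4}).
  \end{equation*}
  Being a uniform limit of continuous functions of $u$, the function $\ell$ is
  continuous. By \eqref{eq:return}, we have
  $S_0=(A/T)^{3/2}\,y\,(1+O(T^{-1/4}))$, and the lemma follows with
  $C(u)=A(u)^{3/2}e^{\ell(u)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:count}]
  This is the case $u=1$, $T=\log x$ of Lemma~\ref{lemma:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:omega}]
  We conclude as in \cite{HW}. For $t\to0$, the definition of $A$ gives
  $LA(e^t)=\pi^2/6+t+t^2/4+O(\abs t^3)$, and therefore
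  \begin{equation*}
    2\sqrt{A(e^t)}-2\sqrt{A(1)}=a_1t+\frac{a_2}2t^2+O(\abs t^3).
  \end{equation*}
  Fix a real $\theta$, and put $T=\log x$ and $t=\theta/(\sqrt{a_2}\,T^{1/4})$. By
  Lemma~\ref{lemma:weighted} with $u=e^t$ and with $u=1$,
  \begin{equation*}
    \E\,e^{t(\omega_\calF(N)-a_1\sqrt T)}
    =\frac{C(e^t)}{C(1)}\exp\Bigl(\frac{\theta^2}2+o(1)\Bigr)\to e^{\theta^2/2}.
  \end{equation*}
  Curtiss's theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem:Omega}: Repeated Factors}

We deduce Theorem~\ref{theorem:Omega} from Theorem~\ref{theorem:count}. In this
section,
\begin{equation*}
  M(x)=\abs{\calM(\calF)\cap[1,x]},\quad T=\log x,\quad A=\frac{\pi^2}{6L},\quad
  r=\sqrt{\frac AT}=\frac1{b_2\sqrt T}.
\end{equation*}
The probability that $d$ divides $N$ within the monoid is $M(x/d)/M(x)$. We first
show that it is close to $d^{-r}$. The multiplicities of the generators thus
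resemble independent geometric random variables, as in Fristedt's model for
random partitions~\cite{Fristedt}.

\begin{lemma}\label{lemma:ratio}
  As $x\to\infty$, we have, uniformly in $d$,
  \begin{equation*}
    \frac{M(x/d)}{M(x)}=d^{-r}+O(T^{-1/4}d^{-r/2}).
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $h=\log d$. If $h\le T/2$, then
  $2\sqrt{A(T-h)}-2\sqrt{AT}=-rh-\delta$ with $0\le\delta\ll h^2T^{-3/2}$. By
  Theorem~\ref{theorem:count}, the quotient is
  \begin{equation*}
    e^{-rh-\delta}(1-h/T)^{k_1}\bigl(1+O(T^{-1/4})\bigr)
    =e^{-rh}\bigl(1+O(T^{-1/4}(1+rh)^2)\bigr),
  \end{equation*}
  and $(1+rh)^2\ll e^{rh/2}$. If $h>T/2$, then $d^{-r}\le e^{-rT/4}d^{-r/2}$.
  Moreover, the quotient vanishes for $h>T$, and for $T/2<h\le T$ it is at most
  \begin{equation*}
    \frac{M(\sqrt x)}{M(x)}\ll e^{-(2-\sqrt2)rT}\le e^{-(3/2-\sqrt2)rT}d^{-r/2}.
  \end{equation*}
  Since $rT=\sqrt{AT}$, both bounds are $O(T^{-1/4}d^{-r/2})$.
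\end{proof}

The centring in Theorem~\ref{theorem:Omega} comes from the following sum.

\begin{lemma}\label{lemma:mean}
  As $r\to0^+$, we have
  \begin{equation*}
    H(r):=\sum_m\frac r{m^r-1}=\frac{\gamma-\log(rL)}L+\beta+o(1).
  \end{equation*}
\end{lemma}
\begin{proof}
  The function $q_r(s)=r/(e^{rs}-1)$ tends to $1/s$ as $r\to0^+$, and
  \begin{equation}\label{eq:q-derivative}
    \abs{q_r'(s)}=\frac{r^2}{4\sinh^2(rs/2)}\le\frac1{s^2}.
  \end{equation}
  Hence $q_r(\log v_{k+13})-q_r(kL)=O(k^{-2})$ uniformly in $r$, and
  $H(r)-\sum_{k\ge1}q_r(kL)\to\beta$ by dominated convergence. With $\rho=rL$, we
  have
  \begin{equation*}
    L\sum_{k\ge1}q_r(kL)=\sum_{k\ge1}\frac{e^{-k\rho}}k
    +\rho\sum_{k\ge1}\Bigl(\frac1{e^{k\rho}-1}-\frac{e^{-k\rho}}{k\rho}\Bigr).
  \end{equation*}
  The first term is $-\log(1-e^{-\rho})=-\log\rho+o(1)$. The second is a Riemann
  sum of a bounded, continuous, exponentially decaying function. It tends to the
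  classical integral $\int_0^\infty(1/(e^s-1)-e^{-s}/s)\,ds=\gamma$; see
  \cite[\S12.3]{WW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Omega}]
  By Lemma~\ref{lemma:mean} and $a_1/b_2=1/L$, the normalised random variable in
  the theorem differs from $Z=r\Omega_\calF(N)-H(r)$ by a non-random term $o(1)$.
  Fix $\theta$ with $\abs\theta<\min(1/12,L/18)$ and put $u=e^{\theta r}$. For
  large $x$ and all $m$,
  \begin{equation}\label{eq:u-small}
    \abs{u-1}\le2\abs\theta r\le\tfrac12(m^{r/2}-1).
  \end{equation}
  Define $g$ on $\calM(\calF)$ by $g(1)=1$, by $g(m^k)=u^k-u^{k-1}$ for $k\ge1$,
  and multiplicatively over distinct generators. Then $u^{\Omega_\calF(n)}$ is the
  sum of $g(d)$ over all divisors $d$ of $n$ within the monoid, so
  Lemma~\ref{lemma:ratio} yields
  \begin{align*}
    \E\,u^{\Omega_\calF(N)}&=\sum_dg(d)\frac{M(x/d)}{M(x)}\\
    &=\prod_m\Bigl(1+\frac{u-1}{m^r-u}\Bigr)
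    +O\biggl(T^{-1/4}\prod_m\Bigl(1+\frac{\abs{u-1}}{m^{r/2}-u}\Bigr)\biggr).
  \end{align*}
  By \eqref{eq:u-small}, the last product is at most $\exp(8\abs\theta H(r/2))$.
  Both $H(r)$ and $H(r/2)$ equal $(\log T)/(2L)+O(1)$. After multiplication by
  $e^{-\theta H(r)}$, the error term is therefore
  $O(T^{-1/4+9\abs\theta/(2L)})=o(1)$, and we obtain
  \begin{equation*}
    \E\,e^{\theta Z}=e^{-\theta H(r)}\prod_m\frac1{1-z_m}+o(1),
    \qquad z_m=\frac{u-1}{m^r-1}.
  \end{equation*}
  Here $\sum_mz_m=(u-1)H(r)/r=\theta H(r)+o(1)$. Furthermore,
  $z_m\to\theta/\log m$ and $\abs{z_m}\le2\abs\theta/\log m<1/4$. As
  $\sum_m(\log m)^{-2}$ is finite, dominated convergence applied to
  $\sum_m(z_m+\log(1-z_m))$ shows that
  \begin{equation*}
    \E\,e^{\theta Z}\to
    \prod_me^{-\theta/\log m}\Bigl(1-\frac\theta{\log m}\Bigr)^{-1}.
  \end{equation*}
  The series $\sum_m(X_m-1/\log m)$ converges in mean square, and the moment
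  generating functions of its partial sums tend to the same product. The
  assertion now follows from Curtiss's theorem.
\end{proof}

\begin{remark}
  Once Theorem~\ref{theorem:count} is known, $k_0$ can be found by evaluating
  $P(r)=\sum_nn^{-r}=\prod_m(1-m^{-r})^{-1}$ in two ways for real $r\to0^+$, in
  the spirit of Newman~\cite{Newman}. On the one hand, \eqref{eq:generators} gives
  \begin{equation*}
    \log P(r)=\int_{\log2}^\infty\Bigl(\frac sL+B+R(s)\Bigr)q_r(s)\,ds
    =\frac Ar-B\log r+J+o(1),
  \end{equation*}
  where
  \begin{equation*}
    J=\int_{\log2}^\infty\frac{R(s)}s\,ds-\frac{\log2}L-B\log\log2.
  \end{equation*}
  (For the term with $R$, integrate by parts and use \eqref{eq:q-derivative} and
  the boundedness of $R_1$.) On the other hand, insert
  Theorem~\ref{theorem:count} into
  $P(r)=2r\int_0^\infty M(e^{\tau^2})e^{-r\tau^2}\tau\,d\tau$. The integrand has a
  Gaussian peak at $\tau=\sqrt A/r$, whence
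  $P(r)\sim2\sqrt\pi\,k_0A^{k_1+1/2}r^{-B}e^{A/r}$. Consequently,
  \begin{equation*}
    k_0=\frac{e^J}{2\sqrt\pi\,A^{k_1+1/2}}.
  \end{equation*}
\end{remark}

\begin{thebibliography}{14}

\bibitem{Canfield}
E.~Rodney Canfield, \emph{From recursions to asymptotics: on {S}zekeres' formula
for the number of partitions}, Electron. J. Combin. \textbf{4} (1997), no.~2, R6.

\bibitem{Carmichael}
Robert~D. Carmichael, \emph{On the numerical factors of the arithmetic forms
$\alpha^n\pm\beta^n$}, Ann. of Math. (2) \textbf{15} (1913), 30--70.

\bibitem{CAS}
Asaf Cohen~Antonir and Asaf Shapira, \emph{An elementary analysis of the prime
partition function}, arXiv:2606.06068, 2026.

\bibitem{Curtiss}
John~H. Curtiss, \emph{A note on the theory of moment generating functions},
Ann. Math. Statistics \textbf{13} (1942), 430--433.

\bibitem{Erdos}
Paul Erd\H{o}s, \emph{On an elementary proof of some asymptotic formulas in the
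theory of partitions}, Ann. of Math. (2) \textbf{43} (1942), 437--450.

\bibitem{Fristedt}
Bert Fristedt, \emph{The structure of random partitions of large integers},
Trans. Amer. Math. Soc. \textbf{337} (1993), no.~2, 703--735.

\bibitem{Golafshan}
Mehdi Golafshan, \emph{Asymptotic counting of integers with prime factors
$p_{r^as^b}$}, arXiv:2609.19434, 2026.

\bibitem{HW}
Clemens Heuberger and Stephan Wagner, \emph{On the monoid generated by a {L}ucas
sequence}, arXiv:1606.02639, 2016.

\bibitem{Ingham}
Albert~E. Ingham, \emph{A {T}auberian theorem for partitions}, Ann. of Math. (2)
\textbf{42} (1941), 1075--1090.

\bibitem{Kane}
Daniel~M. Kane, \emph{An elementary derivation of the asymptotics of partition
functions}, Ramanujan J. \textbf{11} (2006), 49--66.

\bibitem{Newman}
Donald~J. Newman, \emph{The evaluation of the constant in the formula for the
number of partitions of $n$}, Amer. J. Math. \textbf{73} (1951), 599--601.

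\bibitem{Olver}
Frank W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, New
York, 1974.

\bibitem{VVW}
Hans Vernaeve, Jasson Vindas, and Andreas Weiermann, \emph{Asymptotic
distribution of integers with certain prime factorizations}, J. Number Theory
\textbf{136} (2014), 87--99; arXiv:1303.2498.

\bibitem{WW}
Edmund~T. Whittaker and George~N. Watson, \emph{A course of modern analysis},
fourth ed., Cambridge University Press, Cambridge, 1927.

\end{thebibliography}
\end{document}
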